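\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\var}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\pa}{\partial}

\begin{document}

\begin{center}
{\large\textbf{A Short Proof of the Strong Semiclassical Limit\\ for the Hartree Dynamics}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}
\begin{center}
\textbf{Abstract}
\end{center}

{\footnotesize
Athanassoulis, Paul, Pezzotti and Pulvirenti proved that the Wigner function of a mixed state evolving by the Hartree equation stays $L^2$-close to a solution of the Vlasov equation: an initial error $\var^\alpha$, where $\var$ is the Planck constant, produces an error at most $\var^{2\alpha/7}$. We give a short proof of their theorem, under weaker assumptions and with the optimal rate $\var^\alpha$.

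The two solutions are compared directly. Large momenta are controlled by the momentum distribution of the state, which is nonnegative, dominates the spatial Fourier transform of the Wigner function, and spreads at finite speed up to an error $O(\var)$. The argument needs no Husimi transform, no energy conservation and no regularity of the quantum solution.
}

\tableofcontents

\section{Introduction}

\subsection{Setting of the problem}

Let $A_0$ be a density matrix on $L^2(\R^3)$, that is, a nonnegative operator of trace one. Its Hartree evolution is given by
\begin{equation}\label{hartree}
i\var\,\pa_tA=\Big[-\frac{\var^2}{2}\Delta+V,\,A\Big],\qquad V=\phi\star\rho_t,\qquad A(0)=A_0,
\end{equation}
where $\phi$ is the pair interaction and $\rho_t(x)=A(x,x,t)$ is the diagonal of the kernel of $A(t)$. The Wigner function of $A(t)$ is
\begin{equation}\label{wigner}
f(x,k,t)=\frac1{(2\pi)^3}\int e^{-iy\cdot k}A\Big(x+\frac{\var y}2,x-\frac{\var y}2,t\Big)\ud y .
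\end{equation}
By Plancherel's theorem, (\ref{wigner}) is a bijection between Hilbert--Schmidt operators and $L^2(\R^6)$, with
\begin{equation}\label{HS}
\|A\|_{HS}=(2\pi\var)^{3/2}\|f\|_{L^2}.
\end{equation}
We want to estimate the $L^2$ distance between $f$ and the solution $g$ of the Vlasov equation
\begin{equation}\label{vlasov}
\pa_tg+k\cdot\nabla_xg=\nabla V^g\cdot\nabla_kg,\qquad V^g=\phi\star\rho^g,\qquad \rho^g=\int g\ud k,
\end{equation}
whose initial datum $g_0$ is a probability density.

\subsection{Context and earlier work}

Weak convergence of $f$ to a solution of (\ref{vlasov}) goes back to \cite{LP,MM}. The first rate in $L^2$ was obtained by Athanassoulis, Paul, Pezzotti and Pulvirenti \cite{APPP}. The obstacle is that the force depends on $\int f\ud k$, an integral which the $L^2$ norm does not control at large $k$. Moreover $f$ has no sign. In \cite{APPP} this is overcome by replacing $f$ with its Husimi transform, which is shown to solve the Wigner equation approximately by propagating Sobolev norms of $f$. The momenta are then divided into three regions, treated respectively by a Gronwall argument, an auxiliary Liouville equation and the conservation of energy.

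Better rates have since been proved under other assumptions. Amour, Khodja and Nourrigat \cite{AKN} expand smooth symbols to all orders. Benedikter, Porta, Saffirio and Schlein \cite{BPSS} reach the order $\var$ in $L^2$ through a trace norm estimate and a regularization; their data lie in Sobolev spaces weighted in both $x$ and $k$, and must also be close in $L^1$. Golse and Paul \cite{GP} use a quantum Monge--Kantorovich functional. Singular interactions are treated in \cite{LS,CLS}, and estimates uniform in time appear in \cite{Smith,HH}. These results require spatial decay, or measure the initial error by something other than the plain $L^2$ norm of $f_0-g_0$. To our knowledge none of them contains the theorem of \cite{APPP}.

Our proof is based on the momentum distribution $n=\int f\ud x$, which is nonnegative without any smoothing. It bounds the Fourier transform of $f$ in $x$ pointwise (Lemma \ref{lem:pos}). Since the force is bounded, this implies that only a mass $O(\var)$ can overtake a sphere expanding at a suitable constant speed in momentum space (Lemma \ref{lem:tail}). Large momenta are then negligible, and one Gronwall inequality for $\|f-g\|_{L^2}$ concludes the proof.

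The individual tools are known. The $L^2$ Duhamel scheme and the treatment of bounded momenta are those of \cite{APPP}. The Taylor estimate in Lemma \ref{lem:lin} is standard, see \cite{BPSS,LS,CLS}. Lemma \ref{lem:pos} is the Cauchy--Schwarz inequality for a positive kernel. The moving cutoff is a propagation observable in the sense of Sigal and Soffer, as used in position space for maximal speed estimates in \cite{APSS,AFPS}. What we add is its use in momentum space, together with Lemma \ref{lem:pos}, to close the $L^2$ estimate.

\subsection{Notation}

We write $\|\cdot\|_p$ for the $L^p$ norm and usually omit the dependence on $\var$ and $t$. Throughout, $t\ge0$. For a function $w(x,k)$ we set $\rho^w=\int w\ud k$ and
\[
\widehat w(S,k)=\int e^{-iS\cdot x}w(x,k)\ud x,\qquad \check w(x,y)=\int e^{iy\cdot k}w(x,k)\ud k ,
\]
with the same meaning of the hat for functions of $x$ alone. The letter $C$ stands for constants which depend only on $\phi$, on the radius $R_0$ introduced below and on an upper bound for $\|g_0\|_{H^2}$.

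\subsection{Plan of the paper}

The results are stated in Section \ref{sec:main}. Section \ref{sec:hartree} collects the formulas we need for the Hartree dynamics, Section \ref{sec:mom} deals with large momenta and Section \ref{sec:vlasov} with the classical flow. The theorems are proved in Section \ref{sec:proof}. The Appendix, on which the proofs do not depend, constructs admissible classical data.

\section{The main result}\label{sec:main}

\subsection{Statement}

We assume that $\phi$ is real and even, with
\begin{equation}\label{phi}
\nabla\phi\in L^2(\R^3),\qquad \int(1+|S|^3)\,|\widehat\phi(S)|\ud S<\infty .
\end{equation}
Let $f_0$ be the Wigner function of $A_0$ and $n_0$ its momentum distribution (see (\ref{F})), and put
\[
\delta=\|f_0-g_0\|_2,\qquad \tau(R)=\int_{|k|>R}n_0(k)\ud k .
\]

\begin{teo}\label{main}
Let $A_0$ be any density matrix, and let $g_0\in H^2(\R^6)$ be a probability density vanishing for $|k|>R_0$, where $R_0\ge1$. Then, for all $\var>0$ and $t\ge0$,
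\begin{equation}\label{mainest}
\|f(t)-g(t)\|_2\le e^{Ce^{Ct}}\big(\delta+\tau(R_0)+\var\big).
\end{equation}
\end{teo}

In \cite[Theorem 2.1]{APPP} the potential is radial, belongs to $H^1$ and satisfies $\int(1+|S|^4)|\widehat\phi|<\infty$, so that (\ref{phi}) holds. The data depend on $\var\in(0,1]$ and satisfy, for some fixed $M_0>0$ and $\alpha\in(0,1]$:
\begin{itemize}
\item[(H1)] $\|f_0\|_{H^3}$ and the kinetic energy $\int|k|^2n_0\ud k$ are bounded uniformly in $\var$;
\item[(H2)] $\int_{|k|>M_0/2}|f_0|^2=O(\var^{2\alpha})$, $\ \int_{|k|>M_0/4}|f_0|=O(\var^\alpha)$, and $\|f_0\|_1=O(\var^{\alpha+3/2}e^{M_0^2/16\var})$;
\item[(H3)] $g_0$ is a probability density, bounded in $H^3$ uniformly in $\var$ and supported in $|k|\le M_0$, and $\|f_0-g_0\|_2=O(\var^\alpha)$.
\end{itemize}
Their theorem is the following statement, with $\var^{2\alpha/7}$ in place of $\var^\alpha$ (for the constant in the second estimate see Remark \ref{rem:HS}).

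\begin{cor}\label{cor}
Assume (H1)--(H3), and let $B(t)$ be the operator whose Wigner function is $g(t)$. There are constants $C_0,C_1,C_2$, independent of $\var$ and $t$, such that
\[
\|f(t)-g(t)\|_2\le C_0\,e^{C_1e^{C_2t}}\var^\alpha,\qquad
\frac{\|A(t)-B(t)\|_{HS}}{\|A_0\|_{HS}}\le\frac{C_0}{\|f_0\|_2}\,e^{C_1e^{C_2t}}\var^\alpha .
\]
\end{cor}

\begin{proof}
Take $R_0=\max(1,M_0)$. Since $f_0\in L^1$, we have $n_0=\int f_0\ud x$, and so $\tau(R_0)\le\int_{|k|>M_0/4}|f_0|=O(\var^\alpha)$. The first estimate now follows from (\ref{mainest}), and the second from (\ref{HS}).
\end{proof}

It is also observed in \cite{APPP} that (H2) can be dropped once a family $g_0$ as in (H3) is given. A few more lines recover this variant, again with a better rate, and remove one exponential.

\begin{teo}\label{variant}
Under the assumptions of Theorem \ref{main}, for every $R\ge R_0$,
\begin{equation}\label{varest}
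\|f(t)-g(t)\|_2\le Ce^{Ct}\big(R^{3/2}(\delta+\var)+\tau(R)\big).
\end{equation}
In particular, under (H1) and (H3) alone, $\|f(t)-g(t)\|_2=O(e^{Ct}\var^{4\alpha/7})$.
\end{teo}

\subsection{Remarks on the assumptions}

\begin{rem}
The exponent in Corollary \ref{cor} cannot be improved, because (H3) allows an error of exact order $\var^\alpha$ at $t=0$. The proof uses neither (H1) nor the first condition in (H2).
\end{rem}

\begin{rem}\label{rem:HS}
The factor $1/\|f_0\|_2$ is not displayed in \cite{APPP}. It is absorbed in $C_0$ whenever $\|f_0\|_2$ is bounded below, for instance when $f_0$ has a nonzero limit in $L^2$. Some such condition is implicit there, as the following example shows. Let $G$ be a smooth, compactly supported probability density vanishing for $|k|>M_0/8$, and let $G_\var(x,k)=\var^2G(\var^{2/3}x,k)$, so that $\|G_\var\|_2=\var\|G\|_2$. Let $A_0$ be the mixture of coherent states with weight $G_\var$, and let $g_0$ be a sufficiently distant translate of $G_\var$ in $x$. Then (H1)--(H3) hold with $\alpha=1$, while the relative error at $t=0$ is at least $1$.
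\end{rem}

\section{The Hartree dynamics in phase space}\label{sec:hartree}

For bounded $\phi$, problem (\ref{hartree}) has a unique global mild solution, continuous in trace norm \cite{BDF}. It has the form
\[
A(t)=\sum_j\lambda_j|u_j(t)\rangle\langle u_j(t)|,\qquad\lambda_j\ge0,\qquad\sum_j\lambda_j=1,\qquad\|u_j(t)\|_2=1,
\]
where each $u_j$ is a mild solution of $i\var\pa_tu_j=(-\frac{\var^2}2\Delta+V)u_j$. In particular $\rho_t$ is a probability density, and $|\widehat V|\le|\widehat\phi|$.

By (\ref{wigner}), $\check f(x,y)=A(x+\frac{\var y}2,x-\frac{\var y}2)$. Hence (\ref{hartree}) becomes the Wigner equation
\begin{equation}\label{wigeq}
\pa_tf+k\cdot\nabla_xf=T_\var f,\qquad
(T_\var w)^{\vee}=-i\,\frac{V(x+\frac{\var y}2)-V(x-\frac{\var y}2)}{\var}\,\check w .
\end{equation}
For fixed $\var$ the operator $T_\var$ is bounded and skew-adjoint on $L^2(\R^6)$. Thus (\ref{wigeq}), read as a linear equation with $V$ given, has a unitary propagator.

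We also need the momentum representation $v_j(k)=(2\pi\var)^{-3/2}\widehat u_j(k/\var)$, in which $\|v_j\|_2=1$ and
\begin{equation}\label{schr}
i\var\,\pa_tv_j(k)=\frac{|k|^2}2v_j(k)+\frac1{(2\pi)^3}\int\widehat V(S)\,v_j(k-\var S)\ud S .
\end{equation}
Taking the Fourier transform of (\ref{wigner}) in $x$, with $x\pm\frac{\var y}2$ as integration variables, gives the first of the formulas
\begin{equation}\label{F}
\widehat f(S,k)=\sum_j\lambda_j\,v_j\Big(k+\frac{\var S}2\Big)\,\overline{v_j\Big(k-\frac{\var S}2\Big)},\qquad
n(k):=\widehat f(0,k)=\sum_j\lambda_j|v_j(k)|^2 .
\end{equation}
The first series defines a continuous function of $S$ with values in $L^1(\ud k)$, and Parseval's identity yields $\int\widehat f(S,k)\ud k=\widehat\rho_t(S)$. The probability density $n$ is the momentum distribution of $A(t)$. It equals $\int f\ud x$ whenever $f\in L^1$.

\section{Momentum distribution and large momenta}\label{sec:mom}

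The positivity of $A$ is used through the following inequality.

\begin{lemma}[Positivity]\label{lem:pos}
For every measurable function $\beta\ge0$ and every $S\in\R^3$,
\[
\int\beta(k)\,|\widehat f(S,k)|\ud k\le\frac12\int\Big[\beta\Big(k+\frac{\var S}2\Big)+\beta\Big(k-\frac{\var S}2\Big)\Big]n(k)\ud k .
\]
\end{lemma}

\begin{proof}
By (\ref{F}), $2|\widehat f(S,k)|\le n(k+\frac{\var S}2)+n(k-\frac{\var S}2)$. Multiply by $\beta$ and integrate.
\end{proof}

Fix a smooth nondecreasing function $\theta$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $R\ge1$ define
\[
L=\frac1{(2\pi)^3}\int|S|\,|\widehat\phi(S)|\ud S,\qquad b(k,t)=\theta(|k|-R-Lt).
\]
The first and second derivatives of $b$ in $k$ are bounded uniformly in $R$ and $t$, and
\begin{equation}\label{eik}
\pa_tb+L|\nabla b|=0 .
\end{equation}

\begin{lemma}[Finite speed in momentum]\label{lem:tail}
The quantity $m(t)=\int b(k,t)\,n(k,t)\ud k$ satisfies
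\[
m(t)\le\tau(R)+C\var t .
\]
\end{lemma}

\begin{proof}
The kinetic term in (\ref{schr}) is removed by passing to $e^{it|k|^2/2\var}v_j$, which is $C^1$ in $t$ with values in $L^2$ and has the same modulus as $v_j$. We may therefore differentiate $m=\sum_j\lambda_j\langle v_j,bv_j\rangle$, and only the commutator of $b$ with the potential term remains. By (\ref{schr}) and (\ref{F}),
\[
m'=\int\pa_tb\;n\ud k+\frac1{i\var(2\pi)^3}\iint\widehat V(S)\Big[b\Big(k+\frac{\var S}2\Big)-b\Big(k-\frac{\var S}2\Big)\Big]\overline{\widehat f(S,k)}\ud k\ud S .
\]
For fixed $S$, apply Lemma \ref{lem:pos} with $\beta$ equal to the absolute value of the bracket. Taylor's formula gives
\begin{align*}
\int\beta\,|\widehat f(S,k)|\ud k&\le\frac12\int\big(|b(k+\var S)-b(k)|+|b(k)-b(k-\var S)|\big)\,n(k)\ud k\\
&\le\var|S|\int|\nabla b|\,n\ud k+C\var^2|S|^2 .
\end{align*}
Since $|\widehat V|\le|\widehat\phi|$, we obtain from (\ref{eik})
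\[
m'\le\int\big(\pa_tb+L|\nabla b|\big)\,n\ud k+C\var=C\var .
\]
Finally $m(0)\le\tau(R)$, because $b(k,0)\le1$ and $b(k,0)=0$ for $|k|\le R$.
\end{proof}

As a consequence, the $L^2$ distance controls the force.

\begin{lemma}[Force estimate]\label{lem:force}
If $w\in L^1\cap L^2(\R^6)$ vanishes for $|k|>M:=R+1+Lt$, then
\[
\|\nabla V(t)-\nabla\phi\star\rho^w\|_\infty\le CM^{3/2}\|f(t)-w\|_2+C\tau(R)+C\var(1+t).
\]
\end{lemma}

\begin{proof}
The left-hand side is at most
\[
\frac1{(2\pi)^3}\iint|S|\,|\widehat\phi(S)|\,|\widehat f(S,k)-\widehat w(S,k)|\ud k\ud S .
\]
By the Cauchy--Schwarz inequality and Plancherel's theorem, the region $|k|\le M$ contributes at most $(\frac43\pi M^3)^{1/2}\|\nabla\phi\|_2\|f-w\|_2$. For $|k|>M$ we have $\widehat w=0$ and $b=1$. Since $b$ is Lipschitz, Lemma \ref{lem:pos} gives
\[
\int_{|k|>M}|\widehat f(S,k)|\ud k\le\int b\,|\widehat f(S,k)|\ud k\le m(t)+C\var|S| .
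\]
It remains to integrate against $|S||\widehat\phi(S)|$ and to use Lemma \ref{lem:tail}.
\end{proof}

\section{The classical evolution}\label{sec:vlasov}

Let $W=\phi\star\sigma_t$, where $\sigma_t$ is any weakly continuous family of probability densities. By (\ref{phi}), $|\nabla W|\le L$, and the second and third derivatives of $W$ are continuous and bounded by $C$. Let $\Phi_t^W$ be the flow of $\dot x=k$, $\dot k=-\nabla W(x,t)$. Then $g^W(t)=g_0\circ(\Phi_t^W)^{-1}$ solves
\begin{equation}\label{liou}
\pa_tg^W+k\cdot\nabla_xg^W=\nabla W\cdot\nabla_kg^W,\qquad g^W(0)=g_0 .
\end{equation}
The Vlasov equation has a unique global solution, and it is of this form with $W=V^g$ \cite{BH,Dob}.

\begin{lemma}[Classical regularity]\label{lem:cl}
The function $g^W(t)$ is a probability density, vanishes for $|k|>R_0+Lt$, and satisfies $\|g^W(t)\|_{H^2}\le Ce^{Ct}$.
\end{lemma}

\begin{proof}
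The flow preserves volume and $|\dot k|\le L$, which proves the first two claims. The vector field has bounded first and second derivatives. Differentiating the characteristic equations once and twice, and using Gronwall's lemma backward in time, we see that the first and second derivatives of $(\Phi_t^W)^{-1}$ are bounded by $Ce^{Ct}$. The chain rule and the preservation of volume give the last claim.
\end{proof}

\section{Proof of the theorems}\label{sec:proof}

Both proofs use the following linear estimate, in which all derivatives fall on the classical solution.

\begin{lemma}\label{lem:lin}
For $W$ as in Section \ref{sec:vlasov},
\[
\|f(t)-g^W(t)\|_2\le\delta+C\int_0^te^{Cs}\big(\var+\|\nabla V(s)-\nabla W(s)\|_\infty\big)\ud s .
\]
\end{lemma}

\begin{proof}
By (\ref{wigeq}) and (\ref{liou}), the difference $h=f-g^W$ solves
\[
\pa_th+k\cdot\nabla_xh=T_\var h+r,\qquad r=(T_\var-\nabla W\cdot\nabla_k)\,g^W .
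\]
The propagator is unitary, so Duhamel's formula gives $\|h(t)\|_2\le\delta+\int_0^t\|r(s)\|_2\ud s$. In the variables $(x,y)$ the operator $T_\var-\nabla W\cdot\nabla_k$ is the multiplication by a function of modulus
\[
\bigg|\frac{V(x+\frac{\var y}2)-V(x-\frac{\var y}2)}{\var}-y\cdot\nabla W(x)\bigg|
\le|y|\,\|\nabla V-\nabla W\|_\infty+\frac\var4|y|^2\|\nabla^2V\|_\infty .
\]
By Plancherel's theorem $\|r\|_2\le C(\|\nabla V-\nabla W\|_\infty+\var)\|g^W\|_{H^2}$, and Lemma \ref{lem:cl} concludes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Set $e(t)=\|f(t)-g(t)\|_2+\tau(R_0)+\var$. By Lemma \ref{lem:cl} we may apply Lemma \ref{lem:force} with $R=R_0$ and $w=g(t)$, which gives
\[
\|\nabla V(t)-\nabla V^g(t)\|_\infty\le C(1+t)^{3/2}e(t).
\]
Lemma \ref{lem:lin} with $W=V^g$ then yields
\[
e(t)\le e(0)+C\int_0^te^{Cs}e(s)\ud s ,
\]
and (\ref{mainest}) follows from Gronwall's lemma.
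\end{proof}

For the variant we borrow from \cite{APPP} the classical density transported by the quantum force, and we compare characteristics as Dobrushin does \cite{Dob}. The same combination is used in \cite{HH}.

\begin{proof}[\textbf{Proof of Theorem \ref{variant}}]
Let $\eta=R^{3/2}(\delta+\var)+\tau(R)$, and let $\bar g$ be the solution of (\ref{liou}) with $W=V$. Lemma \ref{lem:lin} gives $\|f-\bar g\|_2\le Ce^{Ct}(\delta+\var)$. Hence, by Lemmas \ref{lem:cl} and \ref{lem:force},
\[
\|\nabla V-\nabla\phi\star\rho^{\bar g}\|_\infty\le Ce^{Ct}\eta .
\]
Put $D(t)=\|\nabla V-\nabla V^g\|_\infty$ and $d(t)=\|\Phi_t^V-\Phi_t^{V^g}\|_\infty$. The latter is locally bounded because both forces are bounded. The densities $\bar g$ and $g$ are the images of $g_0$ under these two flows, so $\|\nabla\phi\star(\rho^{\bar g}-\rho^g)\|_\infty\le\|\nabla^2\phi\|_\infty\,d(t)$. Together with the characteristic equations, this gives
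\[
D(t)\le Ce^{Ct}\eta+Cd(t),\qquad d(t)\le\int_0^t\big(Cd(s)+D(s)\big)\ud s .
\]
Gronwall's lemma yields $D(t)\le Ce^{Ct}\eta$, and Lemma \ref{lem:lin} with $W=V^g$ proves (\ref{varest}).

Under (H1) we have $\tau(R)=O(R^{-2})$, and under (H3) we have $\delta+\var=O(\var^\alpha)$. The choice $R=R_0\var^{-2\alpha/7}$ gives $\eta=O(\var^{4\alpha/7})$.
\end{proof}

\appendix
\section{Admissible classical data}

In \cite{APPP} a truncated Husimi function is given as an example of a family satisfying (H3). We verify this for completeness, assuming (H1), (H2) and $\var$ small.

Let $\widetilde f_0=e^{\var\Delta_{x,k}/4}f_0$. Up to a positive factor, its values are the expectations of $A_0$ in coherent states, so it is a probability density. Let $\chi(k)$ be smooth, with $0\le\chi\le1$, $\chi=1$ for $|k|\le M_0/2$ and $\chi=0$ for $|k|\ge M_0$. Set $N=\iint\chi\widetilde f_0$ and $g_0=\chi\widetilde f_0/N$.

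The momentum marginal of $\widetilde f_0$ is the convolution of $n_0$ with a Gaussian of second moment $3\var/2$. By Chebyshev's inequality and (H2),
\[
0\le1-N\le\tau(M_0/4)+24\,\var/M_0^2=O(\var^\alpha).
\]
Thus $g_0$ is a probability density supported in $|k|\le M_0$, and it is bounded in $H^3$ by (H1). Since $1-e^{-s}\le s$, Plancherel's theorem gives $\|f_0-\widetilde f_0\|_2\le\frac\var4\|\Delta_{x,k}f_0\|_2=O(\var)$. Therefore
\[
\|f_0-g_0\|_2\le\|(1-\chi)f_0\|_2+\|f_0-\widetilde f_0\|_2+(N^{-1}-1)\|f_0\|_2=O(\var^\alpha).
\]

\begin{thebibliography}{99}

\bibitem{AKN} L. Amour, M. Khodja, J. Nourrigat, \emph{The semiclassical limit of the time dependent Hartree--Fock equation: the Weyl symbol of the solution}, Anal. PDE 6 (2013), 1649--1674.

\bibitem{AFPS} J. Arbunich, J. Faupin, F. Pusateri, I. M. Sigal, \emph{Maximal speed of quantum propagation for the Hartree equation}, arXiv:2302.10519.

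\bibitem{APSS} J. Arbunich, F. Pusateri, I. M. Sigal, A. Soffer, \emph{Maximal speed of quantum propagation}, arXiv:2011.04570.

\bibitem{APPP} A. Athanassoulis, T. Paul, F. Pezzotti, M. Pulvirenti, \emph{Strong semiclassical approximation of Wigner functions for the Hartree dynamics}, Rend. Lincei Mat. Appl. 22 (2011), 525--552. We follow the numbering of arXiv:1009.0470.

\bibitem{BPSS} N. Benedikter, M. Porta, C. Saffirio, B. Schlein, \emph{From the Hartree dynamics to the Vlasov equation}, Arch. Ration. Mech. Anal. 221 (2016), 273--334.

\bibitem{BDF} A. Bove, G. Da Prato, G. Fano, \emph{An existence proof for the Hartree--Fock time-dependent problem with bounded two-body interaction}, Comm. Math. Phys. 37 (1974), 183--191.

\bibitem{BH} W. Braun, K. Hepp, \emph{The Vlasov dynamics and its fluctuations in the $1/N$ limit of interacting classical particles}, Comm. Math. Phys. 56 (1977), 101--113.

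\bibitem{CLS} J. J. Chong, L. Lafleche, C. Saffirio, \emph{On the $L^2$ rate of convergence in the limit from the Hartree to the Vlasov--Poisson equation}, J. \'Ec. polytech. Math. 10 (2023), 703--726.

\bibitem{Dob} R. L. Dobrushin, \emph{Vlasov equations}, Funct. Anal. Appl. 13 (1979), 115--123.

\bibitem{GP} F. Golse, T. Paul, \emph{The Schr\"odinger equation in the mean-field and semiclassical regime}, Arch. Ration. Mech. Anal. 223 (2017), 57--94.

\bibitem{HH} S. Hadama, Y. Hong, \emph{Strong semiclassical limit of the scattering states for the Hartree equation}, arXiv:2612.11215.

\bibitem{LS} L. Lafleche, C. Saffirio, \emph{Strong semiclassical limits from Hartree and Hartree--Fock to Vlasov--Poisson equations}, Anal. PDE 16 (2023), 891--926.

\bibitem{LP} P.-L. Lions, T. Paul, \emph{Sur les mesures de Wigner}, Rev. Mat. Iberoam. 9 (1993), 553--618.

\bibitem{MM} P. A. Markowich, N. J. Mauser, \emph{The classical limit of a self-consistent quantum-Vlasov equation in 3D}, Math. Models Methods Appl. Sci. 3 (1993), 109--124.

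\bibitem{Smith} M. Smith, \emph{The semiclassical limit from Hartree to Vlasov at positive density: strong uniform-in-time convergence and scattering}, arXiv:2607.22490.

\end{thebibliography}

\end{document}
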